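\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{athm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\coker}{coker}

\title[Cohn localization of group rings]{Cohn localization of the group rings of knots, links and homology graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Homology surgery with fundamental group $\pi$ takes place over the Cohn localization $\Lambda$ of $\Z[\pi]$ which inverts the matrices with invertible augmentation. Farber and Vogel described $\Lambda$ for free groups. Vogel described it for finite groups, and observed that almost nothing was known for other nonabelian groups. We prove that $\Lambda$ is a coherent Sylvester domain whenever $\pi$ is the fundamental group of a finite 2--complex with the homology of a graph, with no further hypothesis on $\pi$. For the group of any classical knot or non-split link we show that $\Lambda$ is stably flat, and identify it with a subring of the Linnell skew field.
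\end{abstract}

\maketitle

\section*{Introduction}

For a group $\pi$ and a commutative ring $k$ let $\Sigma$ be the set of square matrices over $k[\pi]$ which are sent to invertible matrices by the augmentation $\epsilon\colon k[\pi]\to k$. Write
$$\Lambda_k=\Sigma^{-1}k[\pi],\qquad \Lambda=\Lambda_\Z$$
for the Cohn localizations. Vogel \cite{V1} identified the homology surgery obstruction groups $\Gamma_*(\Z[\pi]\to\Z)$ of Cappell and Shaneson \cite{CS} with the $L$--groups of $\Lambda$. The ring $\Lambda$ is given by generators and relations, from which one cannot tell whether an element is zero, or whether there are zero divisors. The subject of this paper is the structure of $\Lambda$ for the groups of low-dimensional knot and link theory.

\subsection*{The problem}

For abelian $\pi$ the ring $\Lambda$ is a classical ring of fractions. For $\pi$ free of rank $\mu$, Dicks and Sontag \cite{DS} and Farber and Vogel \cite{FV} proved that $\Lambda$ is the ring of rational power series in $\mu$ noncommuting variables. Vogel \cite{V2} computed $\Lambda$ for finite groups, and drew attention to the absence of results in the remaining cases.

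The free case rests on two facts. The ring $\Z[\pi]$ embeds in its completion at the augmentation ideal, and it is a \emph{Sylvester domain}: it embeds in a skew field in such a way that every matrix of rank $r$ factors through a free module of rank $r$. Both facts fail for the group of a non-trivial knot. The completion is the commutative ring $\Z[[t-1]]$, and $\Z[\pi]$ has weak dimension 3, whereas a Sylvester domain has weak dimension at most 2 \cite{DS}. We shall see that localization restores the second property.

\subsection*{Field coefficients}

A \emph{semifir} is a ring in which every f.g.\ left ideal is free, of unique rank. Section \ref{field} establishes:

\begin{athm}\label{A}
Let $k$ be a field, and let $\pi$ be the fundamental group of a finite connected 2--complex $X$ with $H_2(X;k)=0$. Then $\Lambda_k$ is a local semifir.
\end{athm}

\begin{rem}
The proof deduces the vanishing of twisted homology groups $H_2(X;V)$ from the vanishing of $H_2(X;k)$. Results of this kind go back to Strebel \cite{St} and Howie and Schneebeli \cite{HS}, where $V$ is the group ring of a suitable quotient of $\pi$. Here $V$ is the tensor product of two arbitrary $\Lambda_k$--modules, and the tool is Nakayama's lemma.
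\end{rem}

\subsection*{Homology graphs}

A \emph{homology graph} is a finite connected 2--complex $X$ such that $H_1(X;\Z)$ is torsion-free and $H_2(X;\Z)=0$. The groups which occur as $\pi_1(X)$ are those with abelianization $\Z^\mu$ and a presentation of deficiency $\mu$, for some $\mu\geqslant0$. Up to homotopy, the exteriors of classical knots, string links and ribbon discs are homology graphs. So are the homology cylinders over a surface with boundary, and the connected subcomplexes of finite contractible 2--complexes.

The localization $\Lambda$ is \emph{stably flat} if $\Tor_i^{\Z[\pi]}(\Lambda,\Lambda)=0$ for $i\geqslant1$. Our main result is obtained in Section \ref{graphs}:

\begin{athm}\label{B}
Let $\pi$ be the fundamental group of a homology graph $X$.

{\rm (i)} The kernel of every morphism of f.g.\ free $\Lambda$--modules is f.g.\ free.

{\rm (ii)} The ring $\Lambda$ is a coherent Sylvester domain. In particular it has no zero divisors, and it has a universal skew field of fractions.

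{\rm (iii)} The morphism $\Lambda\to\Lambda_\Q$ is injective, and $\Lambda/p\Lambda$ is a semifir for every prime $p$.

{\rm (iv)} If $X$ is aspherical then $\Lambda$ is stably flat.
\end{athm}

\begin{rem}
The case in which $X$ is a graph is that of \cite{DS,FV}. In general $\pi$ may have torsion, and $\Z[\pi]\to\Lambda$ need not be injective. Thus the skew field in (ii) is not known in advance, and has to be produced by the proof.
\end{rem}

\subsection*{Knots and links}

Let $\pi$ be the group of a link in $S^3$. Its \emph{Linnell skew field} $\D(\pi)$ is the division closure of $\Q[\pi]$ in the algebra of operators affiliated to the group von Neumann algebra. The exterior of a link with more than one component is not a homology graph. However, the reduction modulo primes which is used for Theorem \ref{B} can be combined with the results of S\'anchez-Peralta \cite{SP} for field coefficients. Section \ref{links} deduces:

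\begin{athm}\label{C}
Let $\pi$ be the group of a knot or a non-split link in $S^3$.

{\rm (i)} The inclusion $\Z[\pi]\subset\D(\pi)$ extends to an isomorphism
$$\Lambda\ \cong\ \{as^{-1}b \mid s\in\Sigma,\ a\text{ a row and }b\text{ a column over }\Z[\pi]\}\ \subset\ \D(\pi).$$

{\rm (ii)} The localization $\Lambda$ is stably flat.

{\rm (iii)} For a knot, $\Lambda$ is a coherent Sylvester domain with universal skew field of fractions $\D(\pi)$.
\end{athm}

For the unknot this is the usual inclusion $\Sigma^{-1}\Z[t,t^{-1}]\subset\Q(t)$. The analogue of (i) over a field follows quickly from \cite{SP}, so the point of the theorem is that the coefficients are integers.

By Neeman and Ranicki \cite{NR}, the stable flatness in Theorems \ref{B} and \ref{C} yields long exact sequences
$$\cdots\to K_n(\mathcal W)\to K_n(\Z[\pi])\to K_n(\Lambda)\to K_{n-1}(\mathcal W)\to\cdots\qquad(n\geqslant1),$$
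where $\mathcal W$ is the category of finite f.g.\ projective $\Z[\pi]$--module chain complexes which become contractible over $\Lambda$.

The description of $\Lambda$ for an arbitrary group remains open. We also do not determine the kernel of $\Z[\pi]\to\Lambda$ for a general homology graph.

\section{Cohn localization and Sylvester domains}\label{prelim}

Rings are associative with 1, and $\rad A$ denotes the Jacobson radical of $A$. Besides Nakayama's lemma we shall use its version for projective modules, due to Bass \cite[Proposition 2.7]{Ba}: a projective $A$--module $P$ with $P=(\rad A)P$ is zero, whether or not it is f.g.

\subsection{Localization}

\begin{definition}
(i) The \emph{Cohn localization} of a ring $A$ at a set $\Sigma$ of square matrices is the universal ring morphism $A\to\Sigma^{-1}A$ making the matrices in $\Sigma$ invertible.

(ii) For a ring morphism $A\to B$ let $L(A\to B)$ be the Cohn localization of $A$ at all the square matrices which become invertible over $B$.
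\end{definition}

In this notation $\Lambda_k=L(k[\pi]\to k)$.

\begin{proposition}\label{loc}
{\rm (i)} A Cohn localization $A\to S=\Sigma^{-1}A$ is a ring epimorphism. For a right $S$--module $M$ and a left $S$--module $N$
$$M\otimes_AS=M,\qquad S\otimes_AN=N,\qquad \Tor_1^A(S,N)=0.$$
The rings $S/pS$ and $\Q\otimes S$ are the localizations of $A/pA$ and $\Q\otimes A$ at the image of $\Sigma$.

{\rm (ii)} Every matrix over $L(A\to B)$ has the form $as^{-1}b$, for matrices $a,s,b$ over $A$ with $s$ invertible over $B$.

{\rm (iii)} A square matrix over $L(A\to B)$ which is invertible over $B$ is invertible. Hence the kernel of $L(A\to B)\to B$ lies in the radical, and $L(A\to B)$ is local if $B$ is a skew field.

{\rm (iv)} Given a ring morphism $A\to\Z$ let $S=L(A\to\Z)$. Then $L(S\to\Z)=S$ and
$$S/pS=L(A/pA\to\F_p),\qquad L(S\to\Q)=L(A\to\Q)=L(\Q\otimes A\to\Q).$$
\end{proposition}

\begin{proof}
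(i), (ii) See Cohn \cite[Chapter 7]{Co} and Schofield \cite[Chapter 4]{Sc}. The vanishing of $\Tor_1$ is due to Bergman and Dicks \cite{BD}.

(iii) Over the localization, $1\oplus as^{-1}b$ is obtained from the matrix $\left(\begin{smallmatrix}s&-b\\a&0\end{smallmatrix}\right)$ by multiplying on both sides by invertible matrices. The latter matrix is defined over $A$, so it has been inverted if it is invertible over $B$.

(iv) The first identity is (iii). A matrix over $A/pA$ which is invertible over $\F_p$ is the product of an invertible matrix over $\F_p$ and a matrix with image 1. The second factor lifts to a matrix over $A$ with image 1 over $\Z$. This gives the formula for $S/pS$. The last two identities follow from the argument for (iii) and by clearing denominators.
\end{proof}

\subsection{Sylvester domains}

\begin{definition}\label{sylv}
A ring $B$ is a \emph{pseudo-Sylvester domain} if it has a skew field of fractions $U\supseteq B$ with the following property. For every matrix $a$ over $B$, of rank $r$ over $U$, there are an integer $e\geqslant0$ and a factorization
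$$a\oplus1_e=bc$$
over $B$ in which $b$ has $r+e$ columns. It is a \emph{Sylvester domain} if it is always possible to take $e=0$.
\end{definition}

These are equivalent to the original definitions of Cohn and Schofield \cite{CoS} and Dicks and Sontag \cite{DS}. The rank of $a$ under any morphism from $B$ to a skew field is at most $r$, and $U$ is called the \emph{universal} skew field of fractions.

Let $\rho(a)$ be the least number of columns of $b$ in a factorization $a=bc$. By \cite[Theorem 3]{DS} a non-zero ring is a Sylvester domain if and only if it satisfies the \emph{law of nullity}:
$$ab=0\ \text{ and $a$ has $q$ columns}\quad\Longrightarrow\quad\rho(a)+\rho(b)\leqslant q.$$
Every semifir is a Sylvester domain \cite[Section 5.5]{Co}.

The arguments for the next result are standard. We include them in the form in which they are needed.

\begin{proposition}\label{embed}
Let $B\subseteq U$ be a pseudo-Sylvester domain.

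{\rm (i)} Let $B\to S\to U$ be a factorization of the inclusion by ring morphisms. Suppose that every element of $S$ has the form $as^{-1}b$, with $a,s,b$ over $B$ and $s$ invertible over $S$. If the kernel of $S\to U$ lies in $\rad S$ then it is zero.

{\rm (ii)} For every morphism $B\to K$ to a skew field, $L(B\to K)$ embeds in $U$.

{\rm (iii)} For every right $B$--submodule $M\subseteq U$ and every left $B$--module $N$
$$\Tor_i^B(M,N)=0\qquad(i\geqslant2).$$
\end{proposition}

\begin{proof}
(i) Suppose that $\lambda=as^{-1}b$ is zero in $U$. Then the rank over $U$ of $\left(\begin{smallmatrix}s&b\\a&0\end{smallmatrix}\right)$ is the size of $s$. After replacing $s$ by $s\oplus1_e$ and extending $a,b$ by zeros there is a factorization over $B$
$$\begin{pmatrix}s&b\\a&0\end{pmatrix}=\begin{pmatrix}s_1\\u\end{pmatrix}\begin{pmatrix}s_2&v\end{pmatrix}$$
with $s_1,s_2$ square. The matrix $\eta=1-s_2s^{-1}s_1$ over $S$ is idempotent, and it is zero over $U$. Its entries therefore lie in $\rad S$, so that $\eta=0$. Hence
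$$\lambda=us_2s^{-1}s_1v=uv=0.$$

(ii) A matrix which is invertible over $K$ is invertible over $U$, so there is a morphism $L(B\to K)\to U$. Its kernel is a proper ideal in a local ring, and (i) applies.

(iii) By dimension shifting it is enough to take $i=2$. Let $\beta\colon F_1\to F_0$ be a free presentation of $N$ with kernel $P$, so that
$$\Tor_2^B(M,N)=\ker(M\otimes_BP\to M\otimes_BF_1).$$
An element of this group is $\sum y_j\otimes a_j$. Here $y$ is a row over $M$, the $a_j\in P$ are the rows of a finite matrix $a$, and $ya=0$. Factor $a\oplus1_e=bc$ as in Definition \ref{sylv}. Over $U$ the matrix $b$ has a left inverse and $c$ has a right inverse. The rows of $bc$ lie in the kernel $P\oplus B^e$ of $(\beta,0)\colon F_1\oplus B^e\to F_0$, and hence so do the rows $c_l$ of $c$. From $(y,0)bc=0$ we get $(y,0)b=0$. Thus
$$\sum y_j\otimes a_j=\sum\big((y,0)b\big)_l\otimes c_l=0\in M\otimes_B(P\oplus B^e),$$
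and $M\otimes_BP$ is a direct summand of this group.
\end{proof}

\section{Field coefficients}\label{field}

Let $X$ be a finite connected 2--complex with fundamental group $\pi$. Collapsing a maximal tree, we may assume that $X$ has one 0--cell, $n$ 1--cells and $m$ 2--cells. The homology of $X$ with coefficients in a right $\pi$--module $V$ is that of the chain complex
$$V^m\xrightarrow{\ \partial\ }V^n\longrightarrow V.$$
Here $\partial$ is the $m\times n$ matrix of Fox derivatives over $\Z[\pi]$, acting on the right of row vectors.

\subsection{The two-sided chain complex}

Let $k$ be a field. Given a right $k[\pi]$--module $M$ and a left $k[\pi]$--module $N$, let $\pi$ act on $M\otimes_kN$ by
$$(x\otimes y)g=xg\otimes g^{-1}y.$$
Then $\Tor_*^{k[\pi]}(M,N)=H_*(\pi;M\otimes_kN)$. The same holds for $k=\Z$ if $M$ is torsion-free \cite[III.2.2]{Br}. The map $H_i(X;V)\to H_i(\pi;V)$ is bijective for $i\leqslant1$ and surjective for $i=2$.

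\begin{proposition}\label{two}
Let $S$ be any Cohn localization of $k[\pi]$, and define the $S$--bimodule
$$E=H_2(X;S\otimes_kS).$$
Let $M$ be a right and $N$ a left $S$--module.

{\rm (i)} The left $S$--module $E$ is projective, and $M\otimes_SE=H_2(X;M\otimes_kS)$.

{\rm (ii)} The group $\Tor_2^S(M,N)$ is a quotient of $H_2(X;M\otimes_kN)$.

{\rm (iii)} If $E=0$ then $N$ has projective dimension at most 2.
\end{proposition}

\begin{proof}
By Proposition \ref{loc} (i) we have $H_0(X;S\otimes_kS)=S$ and $H_1(X;S\otimes_kS)=0$. There is thus an exact sequence of $S$--bimodules
$$0\to E\to(S\otimes_kS)^m\to(S\otimes_kS)^n\to S\otimes_kS\to S\to0.$$
All the terms except $E$ are free on each side. The sequence is therefore split exact as a sequence of left modules, and also as a sequence of right modules. The first splitting gives (i). The second gives an exact sequence
$$0\to E\otimes_SN\to(S\otimes_kN)^m\to(S\otimes_kN)^n\to S\otimes_kN\to N\to0,$$
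in which $S\otimes_kN$ is a free left $S$--module. This gives (iii), and applying $M\otimes_S-$ gives (ii).
\end{proof}

\subsection{Nakayama's lemma for tensors}

Suppose now that $H_2(X;k)=0$. Choose an $n\times m$ matrix $c$ over $k$ with $\epsilon(\partial)c=1$, and write
$$\partial c=\sum_{g\in\pi}gs_g,\qquad s^*=\sum_{g\in\pi}g^{-1}s_g^{T}\qquad(s_g\in M_m(k)).$$
The matrix $s^*$ has augmentation 1.

\begin{proposition}\label{nak}
Let $M$ be a right $\Lambda_k$--module, and let $N$ be a left $k[\pi]$--module such that $s^*$ acts injectively on the columns in $N^m$. Then
$$H_2(X;M\otimes_kN)=0.$$
\end{proposition}

\begin{proof}
Define $k$--linear endomorphisms of the space of rows $N^m$ by
$$\theta_g(y)=g^{-1}ys_g,\qquad\theta=\sum_g\theta_g.$$
After transposing, $\theta$ is the action of $s^*$, so it is injective. Let
$$\xi=\sum_{j=1}^qx_j\otimes y_j\in M\otimes_kN^m$$
be a cycle, written with $y_1,\dots,y_q$ linearly independent over $k$. The equation $\xi\partial c=0$ says that $\sum_{g,j}x_jg\otimes\theta_g(y_j)=0$, or equivalently
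$$\sum_jx_j\otimes\theta(y_j)=-\sum_{g,j}x_j(g-1)\otimes\theta_g(y_j).$$
The vectors $\theta(y_j)$ are linearly independent. Apply to the second factor a linear functional which is 1 on $\theta(y_l)$ and 0 on the other $\theta(y_j)$. The result is that
$$x_l\in\sum_jx_j\cdot\ker(\epsilon\colon k[\pi]\to k)\qquad(1\leqslant l\leqslant q).$$
The f.g.\ module $M_0=\sum_jx_j\Lambda_k$ therefore satisfies $M_0=M_0\rad\Lambda_k$. By Nakayama's lemma $M_0=0$, and so $\xi=0$.
\end{proof}

\begin{thm}\label{semifir}
If $H_2(X;k)=0$ then $\Lambda_k$ is a local semifir, of weak dimension at most 1, and $\Tor_2^{k[\pi]}(\Lambda_k,\Lambda_k)=0$.
\end{thm}

\begin{proof}
The matrix $s^*$ is invertible over $\Lambda_k$, so Proposition \ref{nak} applies to every pair of $\Lambda_k$--modules $M,N$. Taking $M=N=\Lambda_k$ gives the last assertion. By Proposition \ref{two} (ii) we have $\Tor_2^{\Lambda_k}(M,N)=0$ for all $M,N$, so every left ideal is flat. The ring $\Lambda_k$ is local, and a f.g.\ flat module over a local ring is free. Ranks are unique because $\Lambda_k$ maps to $k$.
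\end{proof}

Theorem \ref{A} is now proved.

\section{Reduction modulo primes}\label{primes}

The ring $\Q\otimes\Lambda$ is not usually local, and $\Lambda_\Q$ is a further localization of it. The purpose of this section is to show that the kernel of $\Q\otimes\Lambda\to\Lambda_\Q$ is small when the reductions modulo primes are well behaved. The method is to lift a universal skew field from characteristic $p$ to characteristic 0. Compare Jaikin-Zapirain and Souza \cite{JS}, who treat the completed $p$--adic group ring of a free pro-$p$ group.

\begin{lemma}\label{tors}
Let $A$ be a ring without $p$--torsion, and let $S$ be a Cohn localization of $A$. Write $\bar A=A/pA$ and $\bar S=S/pS$. If $\Tor_2^{\bar A}(\bar S,\bar S)=0$ then $S$ has no $p$--torsion.
\end{lemma}

\begin{proof}
Let $T=\{x\in S\mid px=0\}=\Tor_1^A(S,\bar A)$, which is a right $\bar S$--module. The change of rings spectral sequence
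$$\Tor_i^{\bar A}\big(\Tor_j^A(S,\bar A),\bar S\big)\ \Longrightarrow\ \Tor_{i+j}^A(S,\bar S)$$
gives an exact sequence
$$\Tor_2^{\bar A}(\bar S,\bar S)\to T\otimes_{\bar A}\bar S\to\Tor_1^A(S,\bar S).$$
By Proposition \ref{loc} (i) the middle term is $T$ and the last term is zero.
\end{proof}

\begin{proposition}\label{radical}
Let $A$ be a $\Z$--torsion-free ring with a ring morphism $\epsilon\colon A\to\Z$. Suppose that $A/pA$ is a pseudo-Sylvester domain for every prime $p$. Let
$$S=L(A\to\Z),\qquad S'=L(A\to\Q).$$

{\rm (i)} The ring $S$ is $\Z$--torsion-free.

{\rm (ii)} The kernel $J$ of $S\to S'$ lies in $pS$ for every prime $p$.

{\rm (iii)} The kernel of $\Q\otimes S\to S'$ lies in $\rad(\Q\otimes S)$.
\end{proposition}

\begin{proof}
Fix $p$, and let $U$ be the universal skew field of fractions of $\bar A=A/pA$.

(i) The ring $S/pS=L(\bar A\to\F_p)$ embeds in $U$ by Proposition \ref{embed} (ii). Now use Proposition \ref{embed} (iii) and Lemma \ref{tors}.

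(ii) Let $W=L(A\to U)$. Then $W/pW=L(\bar A\to U)$, and the argument for (i) shows that $W$ has no $p$--torsion. In particular $W[1/p]\neq0$. A matrix over $A$ which is invertible over $\F_p$ is invertible over $U$, so there is a morphism $S\to W$.

We claim that every square matrix $s$ over $A$ with $d=\det\epsilon(s)\neq0$ is invertible over $W[1/p]$. The proof is by induction on the exponent of $p$ in $d$, with a rescaling step of the kind used by Hirai \cite{Hi} to compute degrees of Dieudonn\'e determinants.

If $s$ is invertible over $U$ then it is invertible over $W$. This includes the case in which $p$ does not divide $d$. Otherwise, after replacing $s$ by $s\oplus1_e$, we can write
$$s=bc+ps'$$
over $A$, with $s$ of size $q\times q$, with $b$ of size $q\times r$, and with $r<q$. Consider the matrix over $A$
$$t=\begin{pmatrix}-p1_r&c\\b&s'\end{pmatrix}.$$
Elementary operations over $A[1/p]$ transform $t$ into
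$$(-p1_r)\oplus(s'+p^{-1}bc)=(-p1_r)\oplus p^{-1}s.$$
Hence $\det\epsilon(t)=\pm p^{r-q}d$. By induction $t$ is invertible over $W[1/p]$, and therefore so is $s$. This proves the claim.

It follows that $S\to W[1/p]$ factors through $S'$. An element of $S$ which is not in $pS$ is non-zero in $U$. It is thus a unit in $W$ and non-zero in $W[1/p]$, so it is not in $J$.

(iii) Since $p$ is a unit in $S'$, part (ii) gives $J=pJ$ for every $p$. By (i) the ideal $J$ is a rational vector space, and so it is also the kernel of $\Q\otimes S\to S'$. The elements of $1+J$ have augmentation 1, so they are units. Hence $J\subseteq\rad(\Q\otimes S)$.
\end{proof}

\section{Homology graphs}\label{graphs}

In this section $X$ is a homology graph with fundamental group $\pi$. Write
$$R=\Q\otimes\Lambda,\qquad I=\ker(\epsilon\colon\Lambda\to\Z)\subseteq\rad\Lambda.$$
The integer matrix $\epsilon(\partial)$ has a right inverse $c$ over $\Z$. Thus $H_2(X;k)=0$ for every field $k$, and we may take the matrix $s^*$ of Section \ref{field} to be defined over $\Z[\pi]$. It is then invertible over $\Lambda$. The involution $g\mapsto g^{-1}$ extends to $\Lambda$, so statements about left modules also hold for right modules.

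\subsection{Homological dimensions}

\begin{proposition}\label{dims}
{\rm (i)} The ring $\Lambda$ is $\Z$--torsion-free, and $\Lambda/p\Lambda=\Lambda_{\F_p}$ is a semifir for every prime $p$.

{\rm (ii)} A projective left $R$--module $P$ with $\Lambda_\Q\otimes_RP=0$ is zero.

{\rm (iii)} We have $H_2(X;R\otimes_\Q R)=0$, and $R$ has global dimension at most 2.

{\rm (iv)} The $\Lambda$--module $\Z$ has projective dimension at most 1.
\end{proposition}

\begin{proof}
(i) Combine Proposition \ref{loc} (iv), Theorem \ref{semifir} for $k=\F_p$, and Lemma \ref{tors} for $A=\Z[\pi]$.

(ii) By (i) we may apply Proposition \ref{radical} to $A=\Lambda$. Here $S=\Lambda$ and $S'=\Lambda_\Q$, by Proposition \ref{loc} (iv). So the kernel $J$ of $R\to\Lambda_\Q$ lies in $\rad R$. Let $P$ be a direct summand of a free module $F$. The image of $P$ in $\Lambda_\Q\otimes_RF$ is zero, so $P\subseteq JF$. Projecting to $P$ gives $P=JP$, and hence $P=0$ by the lemma of Bass.

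(iii) The ring $R$ is a Cohn localization of $\Q[\pi]$. By Proposition \ref{two} (i) the left $R$--module $E=H_2(X;R\otimes_\Q R)$ is projective, with
$$\Lambda_\Q\otimes_RE=H_2(X;\Lambda_\Q\otimes_\Q R).$$
This group is zero by Proposition \ref{nak}, because $s^*$ is invertible over $R$. Thus $E=0$ by (ii), and Proposition \ref{two} (iii) applies.

(iv) By Proposition \ref{loc} (i) we have $H_0(X;\Lambda)=\Z$ and $H_1(X;\Lambda)=\Tor_1^{\Z[\pi]}(\Lambda,\Z)=0$. Hence the sequence
$$\Lambda^m\xrightarrow{\ \partial\ }\Lambda^n\to\Lambda\to\Z\to0$$
is exact. The map $\partial$ is a split injection, since $\partial c\in\Sigma$. So $I\cong\coker\partial$ is projective.
\end{proof}

\subsection{Kernels of matrices}

Jaikin-Zapirain and Linton \cite{JL} prove coherence for certain group algebras of global dimension 2 by showing that the kernel of a matrix is a projective module of finite rank. We apply this idea to $R$, and then return to $\Lambda$ by flatness.

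\begin{thm}\label{kernels}
Let $\beta\colon\Lambda^q\to\Lambda^{q'}$ be a morphism of left $\Lambda$--modules. Then $K=\ker\beta$ has a finite basis whose image under $\epsilon$ is linearly independent in $\Z^q$.
\end{thm}

\begin{proof}
We first show that $K$ is flat, by checking that $\Tor_i^\Lambda(M,K)=0$ for $i\geqslant1$ and every right module $M$.

The group $\Lambda^q/K\subseteq\Lambda^{q'}$ is $\Z$--torsion-free, so $K/pK$ is a submodule of $\Lambda_{\F_p}^q$. It is flat over $\Lambda_{\F_p}$, since that ring has weak dimension at most 1. Neither $\Lambda$ nor $K$ has $p$--torsion, so if $pM=0$ then
$$\Tor_i^\Lambda(M,K)=\Tor_i^{\Lambda_{\F_p}}(M,K/pK)=0.$$
By extensions and direct limits the same vanishing holds for every $\Z$--torsion module $M$.

The $R$--module $\Q\otimes K$ is the kernel of a map of free modules, so it is projective by Proposition \ref{dims} (iii). The vanishing therefore holds when $M$ is a rational vector space. For general $M$, with $\Z$--torsion submodule $T$, it now follows from the exact sequences
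$$0\to T\to M\to M/T\to0,\qquad 0\to M/T\to\Q\otimes M\to(\Q/\Z)\otimes M\to0.$$

Next we choose a candidate for the basis. The kernel of $K/IK\to\Z^q$ is $\Tor_2^\Lambda(\Z,\coker\beta)$, which is zero by Proposition \ref{dims} (iv). So $K/IK$ is free abelian of some rank $r\leqslant q$. Choose a morphism
$$\kappa\colon\Lambda^r\to K$$
which is an isomorphism modulo $I$. It remains to prove that $\kappa$ is an isomorphism.

By Lazard's theorem $K$ is a direct limit of f.g.\ free modules $F_j$. We may assume that $\kappa$ is the limit of compatible maps $\kappa_j\colon\Lambda^r\to F_j$. Each $\kappa_j$ is a split injection modulo $I$. Since $I\subseteq\rad\Lambda$, it is a split injection. Hence $\kappa$ is injective, and
$$C=\coker\kappa=\varinjlim\coker\kappa_j$$
is flat. Also $C=IC$, by the choice of $\kappa$.

Choose a free $R$--module $F=(\Q\otimes K)\oplus P$. The image of $R^r$ lies in a f.g.\ free direct summand $F'$ of $F$. The module $F/R^r=(\Q\otimes C)\oplus P$ is flat. Its direct summand $F'/R^r$ is flat and finitely presented, hence projective. It follows that $R^r$ is a direct summand of $F$, and that $\Q\otimes C$ is a projective $R$--module.

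Now $\Lambda_\Q\otimes_R(\Q\otimes C)$ is projective over $\Lambda_\Q$. It is equal to its product with $\rad\Lambda_\Q$, because $C=IC$, and so it is zero. By Proposition \ref{dims} (ii) we get $\Q\otimes C=0$. But $C$ is flat over a $\Z$--torsion-free ring, so it is $\Z$--torsion-free. Therefore $C=0$.
\end{proof}

\begin{thm}\label{main}
The ring $\Lambda$ is a coherent Sylvester domain, and $\Lambda\to\Lambda_\Q$ is injective. If $X$ is aspherical then $\Lambda$ is stably flat.
\end{thm}

\begin{proof}
Coherence is immediate from Theorem \ref{kernels}.

To check the law of nullity, suppose that $ab=0$ and that $a$ has $q$ columns. Let $\kappa$ be the $r\times q$ matrix whose rows are the basis of $\{v\mid vb=0\}$ given by Theorem \ref{kernels}. Then
$$a=a'\kappa,\qquad\kappa b=0,$$
and $\epsilon(\kappa)$ has rank $r$. Similarly, the right module $\{w\mid\kappa w=0\}$ has a basis given by the columns of a $q\times r'$ matrix $\nu$, with
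$$b=\nu b',\qquad\kappa\nu=0,$$
and $\epsilon(\nu)$ of rank $r'$. Since $\epsilon(\kappa)\epsilon(\nu)=0$ over $\Z$,
$$\rho(a)+\rho(b)\leqslant r+r'\leqslant q.$$
So $\Lambda$ is a Sylvester domain. By Proposition \ref{embed} (ii) its inclusion in the universal skew field factors through $L(\Lambda\to\Q)=\Lambda_\Q$. Hence $\Lambda\to\Lambda_\Q$ is injective.

If $X$ is aspherical then $\Tor_i^{\Z[\pi]}(\Lambda,\Lambda)=H_i(X;\Lambda\otimes_\Z\Lambda)$. This is zero for $i=1$ by Proposition \ref{loc} (i), and for $i\geqslant3$ because $X$ is 2--dimensional. For $i=2$ it is a subgroup of $H_2(X;R\otimes_\Q R)$, which is zero by Proposition \ref{dims} (iii).
\end{proof}

Theorems \ref{kernels} and \ref{main}, with Proposition \ref{dims} (i), make up Theorem \ref{B}.

\subsection{The hypotheses}

\begin{example}\label{sharp}
(i) The group $H_1(X;\Z)$ must be assumed torsion-free. Take $X=\mathbb{RP}^2$, with $\pi=\langle t\mid t^2\rangle$. The morphism $\Z[\pi]\to\Z_{(2)}$ with $t\mapsto-1$ agrees with $\epsilon$ modulo 2, so it inverts $\Sigma$. Hence $1-t\neq0$ in $\Lambda$. Also $1+t\neq0$, and $(1-t)(1+t)=0$.

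(ii) The condition $H_2(X;\Z)=0$ cannot be omitted. For the torus, $\Lambda$ is a commutative regular ring of dimension 3, which is not a Sylvester domain.

(iii) It is not enough to impose the two conditions on the homology of the group. The 2--knot group
$$\pi=\langle x,t\mid x^3=1,\ txt^{-1}=x^{-1}\rangle$$
has $H_1(\pi;\Z)=\Z$ and $H_2(\pi;\Z)=0$, by the Wang sequence. Represent it over $\F_3(z)$ by
$$x\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad t\mapsto\begin{pmatrix}-z&0\\0&z\end{pmatrix}.$$
A matrix in $\Sigma$ has non-zero determinant over $\F_3[t,t^{-1}]$, so it is invertible in this triangular representation. Hence $1-x\neq0$ in $\Lambda$. This element is annihilated by $1+x+x^2$, which has augmentation 3.
\end{example}

\begin{remark}
The group $\pi_2(X)$ is the kernel of $\partial$ over $\Z[\pi]$, and $\partial$ is injective over $\Lambda$. So $\Z[\pi]\to\Lambda$ can be injective only if the homology graph $X$ is aspherical.
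\end{remark}

\section{Knot and link groups}\label{links}

\begin{thm}\label{integral}
Let $\pi$ be a group such that $k[\pi]$ is a pseudo-Sylvester domain for every prime field $k$. Let $U$ be the universal skew field of fractions of $\Q[\pi]$. Then $\Lambda$ embeds in $U$, and $\Lambda$ is stably flat.
\end{thm}

\begin{proof}
Write $R=\Q\otimes\Lambda$, and apply Proposition \ref{radical} to $A=\Z[\pi]$. This shows that $\Lambda\subseteq R$, and that the kernel of $R\to\Lambda_\Q$ lies in $\rad R$. By Proposition \ref{embed} (ii) we have $\Lambda_\Q\subseteq U$, so the kernel of $R\to U$ lies in $\rad R$. Every element of $R$ has the form $as^{-1}b$ with $a,b$ over $\Q[\pi]$ and $s\in\Sigma$. Hence $R\to U$ is injective, by Proposition \ref{embed} (i).

Let $V=\Lambda\otimes_\Z\Lambda$, so that $\Tor_i^{\Z[\pi]}(\Lambda,\Lambda)=H_i(\pi;V)$. For $i\geqslant2$, Proposition \ref{embed} (ii) and (iii) give
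$$\Q\otimes H_i(\pi;V)=\Tor_i^{\Q[\pi]}(R,R)=0,\qquad H_i(\pi;V/pV)=\Tor_i^{\F_p[\pi]}(\Lambda_{\F_p},\Lambda_{\F_p})=0.$$
The first equation says that $H_i(\pi;V)$ is a torsion group. Since $V$ is torsion-free, the second equation in degree $i+1$ shows that $H_i(\pi;V)$ has no $p$--torsion. So it is zero for $i\geqslant2$. The case $i=1$ is Proposition \ref{loc} (i).
\end{proof}

The hypothesis is supplied by the following known results.

\begin{thm}\label{quoted}
{\rm (i) (Henneke and L\'opez-\'Alvarez \cite{HL})} If $\pi$ is free-by-infinite-cyclic then $k[\pi]$ is a pseudo-Sylvester domain for every field $k$.

{\rm (ii) (S\'anchez-Peralta \cite{SP})} The same is true if $\pi$ is torsion-free and virtually free-by-cyclic. For a locally indicable 3--manifold group, such as a link group, $\D(\pi)$ is the universal skew field of fractions of $\Q[\pi]$.

{\rm (iii) (Agol, Przytycki--Wise, Wang--Yu, Wise; see \cite{AFW})} A compact orientable irreducible 3--manifold with non-empty toroidal boundary has a finite cover which fibres over the circle.
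\end{thm}

\begin{proof}[Proof of Theorem \ref{C}]
The exterior of a knot or a non-split link is irreducible and aspherical. By Theorem \ref{quoted} (iii) its group $\pi$ is torsion-free and virtually free-by-cyclic. By Theorem \ref{quoted} (ii), Theorem \ref{integral} applies with $U=\D(\pi)$. The image of $\Lambda$ is given by Proposition \ref{loc} (ii). This proves (i) and (ii).

A knot exterior collapses to a homology graph, so $\Lambda$ is a coherent Sylvester domain by Theorem \ref{B}. Let $U'$ be its universal skew field of fractions. A matrix over $\Q[\pi]$ has rank over $U'$ at most its rank over $\D(\pi)$, since $\D(\pi)$ is universal for $\Q[\pi]$. The opposite inequality holds because $\Lambda$ maps to $\D(\pi)$. A skew field generated by the image of a ring is determined by the ranks of the matrices over that ring \cite[Chapter 7]{Co}. Hence $U'\cong\D(\pi)$, which proves (iii).
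\end{proof}

\begin{example}
For a fibred link only part (i) of Theorem \ref{quoted} is needed in order to apply Theorem \ref{integral}. In this case $\pi=F\rtimes_\phi\Z$, with $F$ the fundamental group of the fibre. The ring $\Lambda$ consists of the elements $as^{-1}b$ in the Ore skew field $\D(F)(t;\phi)$, where $\D(F)$ is the free skew field. For the Hopf link this is the ring of Example \ref{sharp} (ii), so Theorem \ref{C} (iii) does not extend from knots to links.
\end{example}

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3--manifold groups}, EMS Series of Lectures in Mathematics (2015).

\bibitem{Ba} H. Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. 95 (1960), 466--488.

\bibitem{BD} G.\,M. Bergman and W. Dicks, \emph{Universal derivations and universal ring constructions}, Pacific J. Math. 79 (1978), 293--337.

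\bibitem{Br} K.\,S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer (1982).

\bibitem{CS} S.\,E. Cappell and J.\,L. Shaneson, \emph{The codimension two placement problem and homology equivalent manifolds}, Ann. of Math. 99 (1974), 277--348.

\bibitem{Co} P.\,M. Cohn, \emph{Free ideal rings and localization in general rings}, Cambridge University Press (2006).

\bibitem{CoS} P.\,M. Cohn and A.\,H. Schofield, \emph{On the law of nullity}, Math. Proc. Cambridge Philos. Soc. 91 (1982), 357--374.

\bibitem{DS} W. Dicks and E.\,D. Sontag, \emph{Sylvester domains}, J. Pure Appl. Algebra 13 (1978), 243--275.

\bibitem{FV} M. Farber and P. Vogel, \emph{The Cohn localization of the free group ring}, Math. Proc. Cambridge Philos. Soc. 111 (1992), 433--443.

\bibitem{HL} F. Henneke and D. L\'opez-\'Alvarez, \emph{Pseudo-Sylvester domains and skew Laurent polynomials over firs}, arXiv:2006.08454.

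\bibitem{Hi} H. Hirai, \emph{Computing the degree of determinants via discrete convex optimization on Euclidean buildings}, SIAM J. Appl. Algebra Geom. 3 (2019), 523--557.

\bibitem{HS} J. Howie and H.\,R. Schneebeli, \emph{Homological and topological properties of locally indicable groups}, Manuscripta Math. 44 (1983), 71--93.

\bibitem{JL} A. Jaikin-Zapirain and M. Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. 201 (2025).

\bibitem{JS} A. Jaikin-Zapirain and H. Souza, \emph{Sylvester domains and pro-$p$ groups}, arXiv:2402.14130.

\bibitem{NR} A. Neeman and A. Ranicki, \emph{Noncommutative localisation in algebraic $K$--theory I}, Geom. Topol. 8 (2004), 1385--1425.

\bibitem{SP} P. S\'anchez-Peralta, \emph{Simon's knot genus problem and Lewin 3--manifold groups}, arXiv:2603.26580.

\bibitem{Sc} A.\,H. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Series 92, Cambridge University Press (1985).

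\bibitem{St} R. Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. 49 (1974), 302--332.

\bibitem{V1} P. Vogel, \emph{On the obstruction group in homology surgery}, Publ. Math. IH\'ES 55 (1982), 165--206.

\bibitem{V2} P. Vogel, \emph{Cohn localization of finite group rings}, arXiv:1509.06990.

\end{thebibliography}

\end{document}
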